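\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title{Average-Case Lower Bounds for Input-Convex Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove average-case lower bounds for input-convex neural networks (ICNNs) with arbitrary depth, real weights and convex nondecreasing activations. Let $W$ be a symmetric Gaussian $m\times m$ matrix and let $\psi$ be a fixed scalar function. We show that the gradient of an ICNN of size $2^{o(m^{1/16})}$ approximates the matrix $\psi(W)$ asymptotically no better than an affine map does. Without the convexity constraint, one hidden layer of polynomial width achieves any fixed accuracy. In particular, there are optimal transport problems with a Gaussian source and condition number arbitrarily close to one on which such ICNNs cannot improve on the identity map. The proof adapts Razborov's method of approximations to convex functions.
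\end{abstract}

\section{Introduction}

An \emph{input-convex neural network} (ICNN) \cite{AXK} builds a convex function from affine ones by nonnegative linear combinations and convex nondecreasing activations. ICNNs can approximate every convex function on a compact domain \cite{CSZ}. One of their main uses is optimal transport. By Brenier's theorem \cite{Bre}, optimal maps for the quadratic cost are gradients of convex functions, so one learns such a map as the gradient of an ICNN \cite{MTOL,HCTC}.

Hertrich and Stargalla \cite{HS} showed that enforcing convexity in this way can be expensive. They proved lower bounds for \emph{scalar tropical circuits} (STCs), whose gates are $\max$, $+$ and positive scalings. They deduced that the maximum weight of an arborescence has small ReLU networks but no small maxout ICNNs. Their separation concerns exact representation. They ask what happens for approximation, whether the separation is an isolated phenomenon, and which features make a function hard.

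In applications, much less than exactness is required. The activations are often smooth, a constant relative error is acceptable, and this error is measured on random inputs. Moreover, the target may be strongly convex, which leaves a network room for error. We therefore study the following question.

\begin{center}
\emph{Can small ICNNs approximate simple, well-conditioned convex functions on Gaussian inputs?}
\end{center}

We show that, when the error is measured on gradients, they cannot do so for an entire classical family of functions.

\subsection{Our Contributions}

We work with \emph{convex circuits}. Their sources hold arbitrary affine functions, and their gates apply arbitrary convex nondecreasing functions of two arguments. They simulate STCs and ICNNs with polynomial overhead, so all our lower bounds hold for both.

\paragraph{Lower Bounds for Spectral Functions.}
Let $\Sym_m$ be the space of real symmetric $m\times m$ matrices. Let $W\in\Sym_m$ be a GOE matrix: its entries on and above the diagonal are independent centered Gaussians, of variance $2/m$ and $1/m$, respectively. Its spectral distribution tends to the semicircle law $\mathrm{sc}$ on $[-2,2]$.

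A scalar function acts on $\Sym_m$ through the eigenvalues, and the gradient of the \emph{spectral function} $\tr\varphi(W)$ is $\varphi'(W)$. We call $\psi:\R\to\R$ \emph{admissible} if it has polynomial growth and finitely many discontinuities. Its squared distance from the affine functions is
\[
e(\psi)=\min_{a,b\in\R}\int(\psi(t)-a-bt)^2\,d\mathrm{sc}(t).
\]

\begin{theorem}\label{thm:spectral}
Let $\psi$ be admissible, and let $g_m:\Sym_m\to\R$ be computed by convex circuits of size $2^{o(m^{1/16})}$. Then
\[
\liminf_{m\to\infty}\ \frac1m\,\E\,\|\nabla g_m(W)-\psi(W)\|_F^2\ \ge\ e(\psi).
\]
\end{theorem}

The value $e(\psi)$ is attained in the limit by an affine map $W\mapsto a\,\Id+bW$. If $\psi$ is nondecreasing, then $b\ge0$ and this map is the gradient of a convex quadratic. Thus the error bound is exact for convex targets. Here are three examples.
\[
\begin{array}{lll}
\text{convex function}&\text{gradient}&e(\psi)\\\hline
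\frac12\|W_+\|_F^2&\text{projection }W_+\text{ onto the semidefinite cone}&\frac14-\frac{16}{9\pi^2}\\[2pt]
\text{nuclear norm}&\operatorname{sign}(W)&1-\frac{64}{9\pi^2}\\[2pt]
\frac14\tr W^4&W^3&1
\end{array}
\]
In contrast, unrestricted ReLU networks with one hidden layer of polynomial width reach any fixed positive error (Proposition~\ref{prop:upper}).

\paragraph{Implications for Optimal Transport.}
Strong convexity of the target does not help.

\begin{corollary}\label{cor:ot}
Fix $0<\beta<1$, and let $f(W)=\tr\big(W^2/2+\beta(\sin W-cW)\big)$ with $c=\int\cos t\,d\mathrm{sc}(t)$. All eigenvalues of the Hessian of $f$ lie in $[1-\beta,1+\beta]$, and $\nabla f$ is the optimal transport map from the GOE to its image under $\nabla f$. Convex circuits $g_m$ of size $2^{o(m^{1/16})}$ satisfy
\[
\E\|\nabla g_m(W)-\nabla f(W)\|_F^2\ \ge\ (1-o(1))\,\E\|W-\nabla f(W)\|_F^2.
\]
\end{corollary}

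\paragraph{A General Obstruction.}
Theorem~\ref{thm:spectral} follows from a statement that does not involve spectral functions. Let $z=(\omega,x)$ be a standard Gaussian vector in $\R^p\times\R^q=\R^d$, and write $\|\nabla g\|_2^2=\E|\nabla g(z)|^2$. We call a measurable map $A:\R^p\to\Sym_q$ \emph{$n$-diffuse} if $\|A(\omega)\|_{\rm op}\le1$ for all $\omega$ and
\[
\Pr\big[\,|\ip{v}{A(\omega)v}|>u\,\big]\le2e^{-nu^2}\qquad\text{for all unit vectors $v$ and all }u>0.
\]
Such a matrix may have all its eigenvalues near $\pm1$, but its quadratic form is small in any direction fixed in advance.

\begin{theorem}\label{thm:general}
Let $A$ be $n$-diffuse with $1\le n\le d$, and let $g:\R^d\to\R$ be computed by a convex circuit of size $s$, with $\|\nabla g\|_2<\infty$. Then
\[
\big|\E\ip{\nabla_xg(\omega,x)}{A(\omega)x}\big|\ \le\ O\!\left(\frac{\sqrt{\log(2sd)}}{n^{1/32}}\right)\sqrt d\,\|\nabla g\|_2.
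\]
\end{theorem}

Cauchy--Schwarz gives only $\sqrt d\,\|\nabla g\|_2$. For smooth $g$, the expectation equals $\E\tr(A(\omega)\nabla_x^2g)$. The theorem therefore identifies a feature that makes functions hard: directions of large and small curvature that vary diffusely with the input.

\paragraph{Proof Techniques.}
We follow the plan of Razborov's method of approximations \cite{Raz,AB}. Going through the circuit, we replace each gate by a maximum of few affine functions. This approximator should rarely exceed the gate on one distribution and rarely fall below it on another.

The role of the sunflower lemma is played by a \emph{compression lemma} for two Gaussians of slightly different variances. We obtain the approximator from a variational problem. Optimality forces each of its linear regions to have similar mass and similar barycenter under both Gaussians. The Pr\'ekopa--Leindler and Brascamp--Lieb inequalities then show that such a region, after adding a tiny amount of noise, carries little information. Hence a small random sample of the regions suffices.

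The same two Gaussians serve for all gates, so the difference between their variances is paid only once. This is why the depth is unrestricted. Finally, we show that polyhedra with few facets hardly notice a diffuse perturbation of the covariance.

\subsection{Further Related Work}

Hertrich and Loho \cite{HL} bound the size of maxout ICNNs by extension complexity, also for worst-case approximation. Lower bounds for polyhedral approximations of spectrahedra appear in \cite{BFPS,Faw}. These results require inclusions between convex bodies, whereas we assume only a small mean squared error. The three examples above have small semidefinite representations, so Theorem~\ref{thm:spectral} cannot follow from lower bounds for semidefinite lifts. The depth of ICNNs is studied in \cite{BBHRY,BY}.

Rossman \cite{Ros} developed an average-case form of the method of approximations for Boolean circuits. Pudl\'ak \cite{Pud} extended the method to monotone real gates. In our model the sources may be affine functions with coefficients of both signs, so we rely on convexity instead of monotonicity in the input. Approximation by polyhedra under a single Gaussian is studied in \cite{DNS}. There the Euclidean ball already needs $2^{\Omega(\sqrt d)}$ facets. Allowing two variances removes this obstacle.

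\subsection{Outlook}

The exponent $1/16$ is not optimized, and we do not know the true size threshold in Theorem~\ref{thm:spectral}. Most of the loss occurs in Section~\ref{sec:poly}. It also remains open whether Theorem~\ref{thm:general} holds for all convex functions with small linear extended formulations. Our proof uses the circuit structure.

\section{Preliminaries}

\paragraph{Notation.}
We write $\gamma_\sigma$ for the measure $N(0,\sigma^2\Id)$ and put $\gamma=\gamma_1$. Throughout, $0<\eps\le1$ and $\lambda=1+\eps$. We write $t_+=\max(t,0)$ and $t_-=\max(-t,0)$. A function \emph{has $N$ pieces} if it is a maximum of at most $N$ affine functions. Logarithms are natural. Outside Section~\ref{sec:spectral}, all implied constants are absolute.

\paragraph{Convex Circuits.}
A \emph{convex circuit} on $\R^d$ is a directed acyclic graph with an output gate. Each source computes an affine function. Every other gate $v$ has two predecessors $u,w$ and computes $g_v=\phi_v(g_u,g_w)$, where $\phi_v:\R^2\to\R$ is convex and nondecreasing in each argument. The \emph{size} is the number of gates, including sources. Each $g_v$ is convex, hence differentiable almost everywhere.

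An ICNN with $s$ neurons yields a convex circuit of size $O(s^2)$, by splitting its weighted sums into binary ones. For rank-$k$ maxout neurons the size is $O(ks^2)$. Non-monotone convex functions of an affine function, such as squares, are covered as well: every convex function of $t\in\R$ is a sum of convex nondecreasing functions of $t$ and of $-t$.

\paragraph{Gaussian Inequalities.}
We use the following standard facts; see \cite{BL,BGL,LT}.
\begin{itemize}
\item \emph{Pr\'ekopa--Leindler.} If $f_0,f_1,f_2\ge0$ satisfy $f_0(\frac{x+y}2)^2\ge f_1(x)f_2(y)$ for all $x,y$, then $(\int f_0)^2\ge\int f_1\int f_2$. Marginals of log-concave functions are log-concave.
\item \emph{Brascamp--Lieb.} If $X$ has density $e^{-V}$ with $\nabla^2V\succ0$, then $\Cov X\preceq\E[(\nabla^2V(X))^{-1}]$.
\item \emph{Slepian.} If centered Gaussian vectors $X,Y$ have equal variances and $\E X_iX_j\le\E Y_iY_j$ for all $i,j$, then $\Pr[X\le b]\le\Pr[Y\le b]$ for every vector $b$.
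\item \emph{Poincar\'e and concentration.} Under $\gamma$, we have $\operatorname{Var}g\le\|\nabla g\|_2^2$. An $L$-Lipschitz function deviates from its mean by more than $u$ with probability at most $2e^{-u^2/(2L^2)}$.
\end{itemize}
Let $K$ be convex with nonempty interior, and let $X$ have the conditional law $\gamma|K$, with mean $\mu$. The function $w\mapsto\log\gamma(K-w)$ is concave and has gradient $\mu$ at zero. Therefore
\begin{equation}\label{eq:subg}
\E e^{\ip w{X-\mu}}=e^{|w|^2/2-\ip w\mu}\,\frac{\gamma(K-w)}{\gamma(K)}\le e^{|w|^2/2}.
\end{equation}
We call $d-\tr\Cov X$ the \emph{deficit} of $K$. It is nonnegative by \eqref{eq:subg}.

\section{A General Lower Bound Strategy}

In this section we prove the compression lemma and apply it to circuits. We begin with two facts about a single convex set.

\begin{lemma}\label{lem:cell}
Let $K$ be convex with nonempty interior and deficit $k$. Let $\mu,\mu'$ be the means of $\gamma|K$ and $\gamma_\lambda|K$, and put $\sigma=2\lambda/(1+\lambda)$. Suppose that
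\[
\gamma_\lambda(K)\ge e^{-R}\gamma(K),\qquad\gamma_\sigma(K)\le e^R\gamma(K),\qquad|\mu-\mu'|^2\le R.
\]
Then $|\mu|^2+k=O(R/\eps^2)$.
\end{lemma}

\begin{proof}
Put $w=\mu-\mu'/\lambda$, and let
\[
f_1(x)=1_K(x)\,e^{-|x|^2/2+\ip wx/2},\qquad f_2(y)=1_{K/\lambda}(y)\,e^{-|y|^2/2-\ip wy/2}.
\]
We have $(K+K/\lambda)/2=K/\sigma$ and $\ip w{x-y}/4-|x-y|^2/8\le|w|^2/8$. So Pr\'ekopa--Leindler applies with $f_0(x)=1_{K/\sigma}(x)e^{-|x|^2/2+|w|^2/8}$. Bounding $\int f_1$ and $\int f_2$ from below by Jensen's inequality gives
\[
\gamma_\sigma(K)\,e^{|w|^2/8}\ge\sqrt{\gamma(K)\gamma_\lambda(K)}\;e^{|w|^2/4}.
\]
Hence $|w|^2\le12R$. Since $\eps\mu=\lambda w+\mu'-\mu$, we obtain $|\mu|^2=O(R/\eps^2)$.

The function $h(t)=\log\gamma(tK)$ is concave for $t>0$, again by Pr\'ekopa--Leindler. Its derivative at $1$ is $d-\E_{\gamma|K}|x|^2=k-|\mu|^2$. Thus
\[
k-|\mu|^2\le\frac{h(1)-h(1/\lambda)}{1-1/\lambda}\le\frac{2R}\eps.\qedhere
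\]
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $K$ be convex with nonempty interior and deficit $k$, and let $X\sim\gamma|K$ have mean $\mu$. Let $\xi\sim\gamma$ be independent of $X$, let $0<\eta<1$, and let $f$ be the density of $X'=\sqrt{1-\eta^2}\,X+\eta\xi$ with respect to $\gamma$. Then, for $u\ge0$,
\[
\Pr\big[\log f(X')>|\mu|^2+k\log(e/\eta)+u\big]\le e^{-u}.
\]
\end{lemma}

\begin{proof}
Let $X_t=e^{-t}X+\sqrt{1-e^{-2t}}\,\xi$ have density $f_t$ with respect to $\gamma$. Its mean is $\mu_t=e^{-t}\mu$, and $\tr\Cov X_t=d-e^{-2t}k$. For $t>0$, the function $f_t$ is smooth, positive and log-concave, so $H=-\nabla^2\log f_t\succeq0$. As the law of $X_t$ is a convolution with a Gaussian of variance $1-e^{-2t}$, we also have $\Id+H\preceq(1-e^{-2t})^{-1}\Id$. Brascamp--Lieb gives
\[
\Cov X_t\preceq\E[(\Id+H(X_t))^{-1}]\preceq\Id-(1-e^{-2t})\,\E H(X_t).
\]
Taking traces, $\E\tr H(X_t)\le k/(e^{2t}-1)$.

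Put $Z_t=\nabla\log f_t(X_t)$. Integration by parts yields
\[
\E Z_t=\mu_t,\qquad\E\ip{Z_t}{X_t}=|\mu_t|^2-e^{-2t}k,\qquad\E|Z_t|^2=\E\ip{Z_t}{X_t}+\E\tr H(X_t).
\]
Choose $t$ with $1-e^{-2t}=\eta^2$. De Bruijn's identity \cite{BGL} is the equality in
\[
\E\log f_t(X_t)=\int_t^\infty\E|Z_a|^2\,da\le|\mu|^2/2+k\log(1/\eta).
\]
By concavity, $\log f(y)\le\log f(X_t)+\ip{Z_t}{y-X_t}$ for every $y$. Taking expectations,
\[
\log f(y)\le|\mu|^2/2+k\log(e/\eta)+\ip{\mu_t}{y-\mu_t}.
\]
Finally, \eqref{eq:subg} implies $\E e^{\ip{\mu_t}{X_t-\mu_t}}\le e^{|\mu|^2/2}$. Markov's inequality completes the proof.
\end{proof}

\begin{lemma}[Compression Lemma]\label{lem:compress}
Let $r$ exceed a sufficiently large absolute constant, with $e^r\ge d/\eps$. Let $F:\R^d\to\R$ be $1$-Lipschitz with finitely many pieces. Then there is a function $F'$ with $\exp(O(r^2/\eps^2))$ pieces such that
\[
\gamma\{F'>F\}\le e^{-r}\qquad\text{and}\qquad\gamma_{1/\lambda}\{F'<F-e^{-r}\}\le e^{-r}.
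\]
\end{lemma}

\begin{proof}
After replacing $F(x)$ by $F(x/\lambda)$, it suffices to prove the statement with $\gamma_\lambda,\gamma$ in place of $\gamma,\gamma_{1/\lambda}$. We may assume $F(0)=0$. Let $F$ have $N$ pieces, and put $\kappa=e^{-4r}$.

\emph{Step 1: A variational problem.}
Among all functions $G$ with $N$ pieces, we minimize
\[
\mathcal L(G)=\E_\gamma(F-G)_++\E_{\gamma_\lambda}(G-F)_++\kappa\,(\E_{\gamma_\lambda}G-\E_\gamma G).
\]
The last term is nonnegative by Jensen's inequality.

We check that the minimum is attained. Along a minimizing sequence $G_j$, both $\E_{\gamma_\lambda}(G_j)_+$ and $\E_\gamma(G_j)_-$ are bounded. Pass to a subsequence along which the coefficient vector of each piece either converges, or diverges in norm with a limiting direction. In the second case the limiting direction is an affine function with zero positive part, hence a negative constant. Such a piece tends to $-\infty$ pointwise. This cannot happen to all pieces, since $\E_\gamma(G_j)_-$ is bounded.

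Thus $G_j$ converges locally uniformly to a function $G$ with $N$ pieces, and the $G_j$ have a common integrable lower bound. They are bounded in $L^1(\gamma_\lambda)$, and $d\gamma/d\gamma_\lambda$ vanishes at infinity, so they converge in $L^1(\gamma)$. Fatou's lemma for the $\gamma_\lambda$-terms shows that $G$ is a minimizer.

Since $\mathcal L(F)\le\kappa\sqrt d$, we have
\begin{equation}\label{eq:close}
\E_\gamma(F-G)_++\E_{\gamma_\lambda}(G-F)_+\le e^{-7r/2}.
\end{equation}
Let $y,\xi\sim\gamma$ be independent and put $a=\sqrt{\lambda^2-1}\ge\sqrt\eps$. Convexity gives $\ip{\nabla G(y)}{a\xi}_+\le G(y+a\xi)_++G(y)_-$. Taking expectations and using \eqref{eq:close},
\begin{equation}\label{eq:slope}
\E|\nabla G(y)|=O(\sqrt{d/\eps})=O(e^{r/2}).
\end{equation}

\emph{Step 2: The linear regions of $G$.}
Let $K$ be a full-dimensional linear region of $G$, with affine function $\ell_K$. For an affine function $q$, replace every copy of $\ell_K$ among the pieces by $\ell_K+tq$. The derivative of $G$ at $t=0^+$ is $q1_K$ almost everywhere, and the difference quotients are bounded by $|q|$. Minimality implies
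\begin{equation}\label{eq:stat}
\kappa\int_Kq\,d\gamma-\kappa\int_Kq\,d\gamma_\lambda\ \le\ \int_Kq_-\,d\gamma+\int_Kq_+\,d\gamma_\lambda.
\end{equation}
The choice $q=1$ gives $\gamma_\lambda(K)\ge\kappa\gamma(K)/2$.

Let $\mu,\mu'$ be the two conditional means, and let $b=|\mu-\mu'|$. Choose $q$ with $|\nabla q|=1$, $q(\mu)=b/2$ and $q(\mu')=-b/2$. By \eqref{eq:subg} and $\lambda\le2$, both $\E_{\gamma|K}q_-$ and $\E_{\gamma_\lambda|K}q_+$ are at most
\[
\int_0^\infty e^{-(b/2+u)^2/8}\,du\le3e^{-b^2/32}.
\]
Dividing \eqref{eq:stat} by $\gamma(K)+\gamma_\lambda(K)$ gives $\kappa b/2\le3e^{-b^2/32}$, and so $b^2=O(r)$.

Call $K$ \emph{good} if $\gamma_\sigma(K)\le e^{2r}\gamma(K)$, with $\sigma$ as in Lemma~\ref{lem:cell}. The regions partition $\R^d$ up to null sets, so the other regions have total $\gamma$-measure at most $e^{-2r}$. By Lemma~\ref{lem:cell}, every good region satisfies $|\mu|^2+k=O(r/\eps^2)$.

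\emph{Step 3: Sampling regions.}
Put $\eta=e^{-6r}$ and $y'=\sqrt{1-\eta^2}\,y+\eta\xi$. Let $f_K$ be the density of $y'$ given $y\in K$, with respect to $\gamma$. Let $\mathcal E$ be the event that the region $K$ containing $y$ satisfies
\[
\log f_K(y')\le Q\qquad\text{and}\qquad\ell_K(y')\ge F(y')-e^{-r}/2.
\]
For a suitable $Q=O(r^2/\eps^2)$, the first condition fails with probability at most $2e^{-2r}$, by Step~2 and Lemma~\ref{lem:smooth}. For the second, note that
\[
F(y')-\ell_K(y')\le(F-G)_+(y)+(1+|\nabla G(y)|)\,|y-y'|.
\]
We apply Markov's inequality to \eqref{eq:close}, \eqref{eq:slope} and $\E|y-y'|\le2\eta\sqrt d$. Except with probability $O(e^{-3r/2})$, we have $(F-G)_+(y)\le e^{-r}/4$, $|\nabla G(y)|\le e^{2r}$ and $|y-y'|\le e^{-4r}$. Hence $\Pr[\mathcal E]\ge1-e^{-r}/4$.

It follows that $\Pr[\mathcal E\mid y']\ge1/2$ for all $y'$ outside a set of $\gamma$-measure $e^{-r}/2$. Fix such a $y'$. Since $\Pr[y\in K\mid y']=\gamma(K)f_K(y')$, the regions with $\ell_K(y')\ge F(y')-e^{-r}/2$ have total $\gamma$-measure at least $e^{-Q}/2$. Sample $\lceil4re^Q\rceil$ regions independently according to $\gamma$. The sample misses all of these regions with probability at most $e^{-2r}$.

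Let $F'$ be the maximum of the sampled functions $\ell_K-e^{-r}/2$. For some sample, $\gamma\{F'<F-e^{-r}\}\le e^{-r}/2+e^{-2r}\le e^{-r}$. Moreover $F'\le G-e^{-r}/2$, so \eqref{eq:close} gives $\gamma_\lambda\{F'>F\}\le2e^{-5r/2}\le e^{-r}$.
\end{proof}

\paragraph{From Polyhedra to Circuits.}
We call a random vector $y\in\R^d$ \emph{$(\eps,T)$-dominated} if
\[
\Pr[y\in P]\le4\gamma_{1/\lambda}(P)+2e^{-T}
\]
for every polyhedron $P$ defined by at most $e^T$ inequalities. By taking closures, the same bound holds if some inequalities are strict.

Suppose that $F_1,F_2$ have $N$ pieces and $2N\le e^T$. Splitting $\{F_1>F_2\}$ according to the first maximal piece of $F_1$ gives at most $N$ disjoint polyhedra, each defined by at most $2N$ inequalities. Therefore
\begin{equation}\label{eq:transfer}
\Pr[F_1(y)>F_2(y)]\le4\gamma_{1/\lambda}\{F_1>F_2\}+2Ne^{-T}.
\end{equation}

\begin{proposition}\label{prop:circuit}
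There is an absolute constant $C$ with the following property. Let $g$ be computed by a convex circuit of size $s$, with $\|\nabla g\|_2<\infty$, and let $T\ge C\eps^{-2}\log^2(2sd/\eps)$. Let $z\sim\gamma$, and let $y$ be $(\eps,T)$-dominated and coupled with $z$ in any way. Then
\[
\Pr\big[\ip{\nabla g(z)}{y-z}>3\theta\|\nabla g\|_2\big]=O(\theta^{-2})\qquad\text{for }1\le\theta\le d.
\]
\end{proposition}

\begin{proof}
We may assume $\theta\ge2$ and, by scaling the output, $\|\nabla g\|_2=1$. Put $M=C_0sd^2/\eps$ for a large absolute constant $C_0$, and let $L=M^2$ and $e^r=M^3$. Let $S$ be the bound on the number of pieces in Lemma~\ref{lem:compress}, and put $N=S^2M^{17}$. For large $C$ we have $2Ne^{-T}\le1/M$.

\emph{Step 1: Tangents and scales.}
For a point $z$, define affine functions $t_v^z\le g_v$ with $t_v^z(z)=g_v(z)$ as follows. At a source, $t_v^z=g_v$. At any other gate, choose a subgradient $(\alpha,\alpha')\ge0$ of $\phi_v$ at $(g_u(z),g_w(z))$ and set
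\[
t_v^z=g_v(z)+\alpha\,(t_u^z-g_u(z))+\alpha'(t_w^z-g_w(z)).
\]
Then $g_v-t_v^z\ge\alpha(g_u-t_u^z)+\alpha'(g_w-t_w^z)$ everywhere.

Let $B$ be an open ball around the origin with $\gamma(B)\ge1-1/M$, and let $\E_B$ denote the mean under $\gamma|B$. Define
\[
\Delta_v(z)=\E_B(g_v-t_v^z)=\E_Bg_v-t_v^z(0),\qquad D_v=\Delta_v(0)=\E_Bg_v-g_v(0).
\]
These numbers are finite and satisfy
\begin{equation}\label{eq:scale}
\Delta_v(z)\ge\alpha\Delta_u(z)+\alpha'\Delta_w(z),\qquad\Delta_v(z)\ge D_v\ge0.
\end{equation}
We will measure the error at $v$ in units of $D_v$. This removes any need to bound the weights.

\emph{Step 2: Approximators.}
In topological order, we construct functions $F_v$ with $S$ pieces. Each gate discards a set of $\gamma$-measure at most $e^{-r}$, and $F_v\le g_v$ holds outside the sets discarded so far. If $D_v=0$, which includes all sources, put $F_v=t_v^0$. Otherwise consider the convex function
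\[
H=\max\big\{0,\ (\phi_v(F_u,F_w)-t_v^0)/D_v\big\}.
\]
Outside the discarded sets, $H\le(g_v-t_v^0)/D_v$. Markov's inequality gives
\[
\gamma\{H>M\}\le se^{-r}+2/M\le3/M.
\]
In particular, $H\le M$ on the unit ball. Otherwise $\{H>M\}$ would contain a halfspace at distance at most one from the origin, of measure more than $1/10$.

For each pair of pieces $\ell$ of $F_u$ and $\ell'$ of $F_w$, consider the affine functions
\[
q\in\operatorname{span}\{\ell,\ell',t_v^0,1\}\quad\text{with}\quad q\le H,\quad|\nabla q|\le L,\quad|q(0)|\le LM.
\]
In the supremum norm on $\{|x|\le2M\}$, they lie in a ball of radius $3LM$ and dimension at most four. So this set contains a $(1/M)$-net of at most $(1+6LM^2)^4\le M^{17}$ functions. Let $\widehat H$ be the maximum of all functions in all these nets. It is $L$-Lipschitz, has $N$ pieces, and satisfies $\widehat H\le H$. We claim that
\begin{equation}\label{eq:net}
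|y|\le M\ \text{ and }\ \widehat H(\lambda y)\le M\quad\Longrightarrow\quad\widehat H(y)\ge H(y)-1/M.
\end{equation}

Indeed, one of the spans contains a function $q\le H$ with $q(y)=H(y)\ge0$. If $H(y)=0$, take $q=0$. Otherwise use the pieces that are maximal at $y$ and a subgradient of $\phi_v$. If $|\nabla q|\le L$, then $-LM\le q(0)\le M$, so $q$ belongs to the set above and \eqref{eq:net} follows. If $|\nabla q|>L$, put $q'=Lq/|\nabla q|$. We have $q'\le H$ because $H\ge0$. From $q'(y)\ge0$ and $q'\le M$ on the unit ball we get $-LM\le q'(0)\le M-L$. Thus $q'$ belongs to the set, and
\[
\widehat H(\lambda y)\ge\lambda q'(y)-\eps q'(0)-1/M\ge\eps(L-M)-1/M>M.
\]
This contradicts the premise and proves \eqref{eq:net}.

Lemma~\ref{lem:compress}, applied to $\widehat H/L$, gives a function $H'$ with $S$ pieces such that
\[
\gamma\{H'>\widehat H\}\le e^{-r},\qquad\gamma_{1/\lambda}\{H'<\widehat H-1/M\}\le e^{-r}.
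\]
We set $F_v=t_v^0+D_vH'$ and discard $\{H'>\widehat H\}$.

\emph{Step 3: Errors at $y$.}
We have $\gamma_{1/\lambda}\{x:\widehat H(\lambda x)>M\}\le\gamma\{H>M\}\le3/M$. By \eqref{eq:transfer}, each of the events $\widehat H(\lambda y)>M$ and $H'(y)<\widehat H(y)-1/M$ has probability $O(1/M)$. Applying domination to the $2d$ halfspaces $\pm x_i\ge M/\sqrt d$ also gives $\Pr[|y|>M]=O(1/M)$. Hence, except with probability $O(s/M)=O(d^{-2})$, we have $z\in B$ and
\[
F_v(y)\ge\phi_v(F_u(y),F_w(y))-2D_v/M\qquad\text{at all gates with }D_v>0.
\]
On this event, every gate $v$ of depth $j$ satisfies
\begin{equation}\label{eq:ind}
F_v(y)\ge t_v^z(y)-2j\Delta_v(z)/M.
\end{equation}
If $D_v=0$, then $g_v$ is affine on $B$, so $t_v^z=t_v^0=F_v$. Otherwise the subgradient inequality and induction give
\[
\phi_v(F_u(y),F_w(y))\ge t_v^z(y)-\frac{2(j-1)}M\big(\alpha\Delta_u(z)+\alpha'\Delta_w(z)\big),
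\]
and \eqref{eq:ind} follows from \eqref{eq:scale}.

\emph{Step 4: The output gate $o$.}
Almost surely, $t_o^z(y)=g(z)+\ip{\nabla g(z)}{y-z}$. Convexity gives $g(x)-g(0)\le\ip{\nabla g(x)}x$ almost everywhere, and so $D_o\le2\sqrt d$. Since $\E g(z)\ge g(0)$, it follows that
\[
\E\Delta_o(z)\le D_o+\E\ip{\nabla g(z)}z\le3\sqrt d.
\]
Thus $\Pr[2s\Delta_o(z)/M>\theta]\le6s\sqrt d/(M\theta)\le\theta^{-2}$.

Put $\bar g=\E g(z)$. By the Poincar\'e inequality, $\Pr[|g(z)-\bar g|>\theta]\le\theta^{-2}$. Hence the convex set $P=\{F_o\le\bar g+\theta\}$ has $\gamma(P)\ge1-\theta^{-2}-se^{-r}>1/2$. It therefore contains the origin, which implies $\gamma_{1/\lambda}(P)\ge\gamma(P)$. By \eqref{eq:transfer}, $\Pr[y\notin P]=O(\theta^{-2})$. Outside all these exceptional events, \eqref{eq:ind} yields
\[
g(z)+\ip{\nabla g(z)}{y-z}\le F_o(y)+\theta\le\bar g+2\theta\le g(z)+3\theta.\qedhere
\]
\end{proof}

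\section{Lower Bounds from Diffuse Perturbations}\label{sec:poly}

We now construct dominated vectors. The first step compares two Gaussians whose covariances nearly agree on every subspace spanned by a few facet normals.

\begin{lemma}\label{lem:poly}
There are absolute constants $c,T_0>0$ with the following property. Let $T\ge T_0$, $\delta=1/(100T)$ and $\vartheta=c/T^3$. Let $P=\{x:\ip{a_i}x\le b_i\text{ for all }i\le N\}$ with $N\le e^T$. Let $X\sim N(0,\Gamma)$ with $\frac12\Id\preceq\Gamma\preceq2\Id$. Suppose that $|\ip v{(\Gamma-\Id)v}|\le\vartheta|v|^2$ whenever $v$ lies in the span of at most $T+3$ of the $a_i$. Then
\[
\Pr[(1+\delta)X\in P]\le4\gamma(P)+e^{-T}.
\]
\end{lemma}

\begin{proof}
After rescaling $P$, we must show $\Pr[X\in P]\le4\gamma((1+\delta)P)+e^{-T}$. We may assume $\Pr[X\in P]\ge e^{-T}$ and that all $a_i$ are nonzero. Let $\mu=\E[X\mid X\in P]$. For a unit vector $v$, Jensen's inequality gives
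\[
e^{\sqrt T\ip v\mu}\le e^T\,\E e^{\sqrt T\ip vX}\le e^{2T},
\]
so $|\mu|\le2\sqrt T$. Since $\mu$ is interior to $P$, we can scale the inequalities so that $b_i-\ip{a_i}\mu=1$.

\emph{Step 1: Thin directions.}
We use the inner product $\ip v{\Gamma w}$ in this step. Greedily select normals whose distance from the span of those already selected exceeds $24$. Suppose that $k\ge1$ are selected. Given $X\in P$, each variable $\ip{a_i}{X-\mu}$ is at most one and has mean zero, so its absolute value has mean at most two. With conditional probability at least $1/2$, the vector of the $k$ selected variables therefore lies in the $\ell_1$-ball of radius $4k$.

This ball has volume $(8k)^k/k!\le(8e)^k$, and the unconditioned density of the vector is at most $(24\sqrt{2\pi})^{-k}$. Hence $e^{-T}/2\le e^{-k}$, and $k\le T+1$. Let $V$ be the span of the selected normals. Write $a_i=w_i+u_i$, where $w_i\in V$, the vector $u_i$ is orthogonal to $V$ in this inner product, and $\ip{u_i}{\Gamma u_i}\le24^2$.

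\emph{Step 2: Replacing the covariance.}
Let $\pi$ be the Euclidean projection onto $V$. We have $|u_i|\le34$, and $V,u_i,u_j$ lie in the span of at most $T+3$ normals. The hypothesis therefore gives
\[
|\ip{u_i}{(\Gamma-\Id)u_j}|\le\beta:=34^2\vartheta,\qquad|\pi u_i|\le34\vartheta.
\]
The variables $\zeta_i=\ip{u_i}X$ are jointly independent of $\pi X$. Let $Y,Y'$ be standard Gaussian vectors, independent of each other and of $X$, and put $\zeta_i'=\ip{u_i}{Y'}$.

By the bound $\Pr[\chi^2_k>a]\le2^{k/2}e^{-a/4}$, each of $\pi X,\pi Y,\pi Y'$ has norm at most $\sqrt{20T}$, except with probability $e^{-4T}$. On that ball, the density of $\pi X$ is at most $(1-\vartheta)^{-k/2}e^{10\vartheta T}\le2$ times that of $\pi Y$. Thus
\[
\Pr[X\in P]\le2\Pr[\forall i:\ \ip{w_i}Y+\zeta_i\le b_i]+e^{-4T}.
\]

Let $\xi_0,\dots,\xi_N$ be further independent standard normals. Choose $c_i\in[0,\sqrt{2\beta}]$ so that $\zeta_i+c_i\xi_i$ and $\zeta_i'+\sqrt\beta\,\xi_0$ have equal variances. The covariances of the second family are at least those of the first. For small $c$, all added terms have absolute value at most $\delta/4$, except with probability $2(N+1)e^{-\delta^2/(64\beta)}=O(e^{-4T})$. Slepian's inequality, conditionally on $Y$, gives
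\[
\Pr[X\in P]\le2\Pr[\forall i:\ \ip{w_i}Y+\zeta_i'\le b_i+\delta/2]+O(e^{-4T}).
\]

The vector $Z=\pi Y+(Y'-\pi Y')$ is standard Gaussian, and
\[
\ip{a_i}Z=\ip{w_i}Y+\zeta_i'+\ip{\pi u_i}{\pi Y-\pi Y'}.
\]
Except with probability $2e^{-4T}$, the last term is at most $68\vartheta\sqrt{20T}\le\delta/2$ for all $i$. Consequently,
\[
\Pr[X\in P]\le2\Pr[\forall i:\ \ip{a_i}Z\le b_i+\delta]+O(e^{-4T}).
\]

\emph{Step 3: Removing a shift.}
By our normalization, the last event is $Z+\delta\mu\in(1+\delta)P$. The density of $Z+\delta\mu$ with respect to $\gamma$, evaluated at $Z+\delta\mu$, is $\exp(\ip{\delta\mu}Z+|\delta\mu|^2/2)$. Since $|\delta\mu|\le1/(50\sqrt T)$, it exceeds two with probability at most $e^{-4T}$. Hence $\Pr[X\in P]\le4\gamma((1+\delta)P)+O(e^{-4T})$, which suffices for large $T_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $T=c_1n^{1/8}$ and $\eps=C_1\log(2sd)/\sqrt T$, for a small absolute constant $c_1$ and a large absolute constant $C_1$. We must prove the bound $O(\sqrt{\eps d})\,\|\nabla g\|_2$. This is trivial if $\eps>1/4$, so assume $\eps\le1/4$. Then $T\ge T_0$. Also $T\le d$ gives $\eps\ge d^{-1/2}$, so $T$ satisfies the hypothesis of Proposition~\ref{prop:circuit}. With $\delta,\vartheta$ as in Lemma~\ref{lem:poly}, define
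\[
\Gamma(\omega)=\Id+\sqrt\eps\,A(\omega),\qquad y=\lambda^{-1}\big(\omega,\ (1+\delta)\,\Gamma(\omega)^{1/2}x\big).
\]

We claim that $y$ is $(\eps,T)$-dominated. Fix a polyhedron $P$ defined by at most $e^T$ inequalities. The normals of its sections $\{x:(\omega,x)/\lambda\in P\}$ do not depend on $\omega$. The hypothesis of Lemma~\ref{lem:poly} thus concerns at most $e^{T(T+3)}$ fixed subspaces. The unit sphere of each has a $1/4$-net of at most $9^{T+3}$ points, and the norm of a quadratic form is at most twice its largest absolute value on such a net. As $A$ is $n$-diffuse, the hypothesis fails for $\Gamma(\omega)$ with probability at most
\[
2\,e^{T(T+3)}\,9^{T+3}\,e^{-n\vartheta^2/4}\le e^{-T}.
\]
Here we used $n\vartheta^2=c^2c_1^{-8}T^2$ and that $c_1$ is small. Applying the lemma to the sections and integrating over $\omega$ proves the claim.

Let $X=\ip{\nabla g(z)}{y-z}$. Integrating the tail bound of Proposition~\ref{prop:circuit} gives $\E\min\{X_+,3d\|\nabla g\|_2\}=O(\|\nabla g\|_2)$. The event $X>3d\|\nabla g\|_2$ has probability $O(d^{-2})$, and $|y-z|=O(|z|)$. By H\"older's inequality with exponents $2,4,4$, this event also contributes $O(\|\nabla g\|_2)$. Therefore $\E X\le O(\|\nabla g\|_2)$.

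Since $\delta\le\eps$, expanding the square root shows that $y-z$ differs from $(0,\frac12\sqrt\eps\,A(\omega)x)$ by a vector of norm $O(\eps|z|)$. Thus
\[
\tfrac12\sqrt\eps\;\E\ip{\nabla_xg}{A(\omega)x}\le O(1+\eps\sqrt d)\,\|\nabla g\|_2=O(\eps\sqrt d)\,\|\nabla g\|_2.
\]
The same argument applies to $-A$.
\end{proof}

\section{Lower Bounds for Spectral Functions}\label{sec:spectral}

For random $m\times m$ matrices, write $(X,Y)=\frac1m\E\tr(X^\top Y)$ and $\|X\|^2=(X,X)$. Let $U_0=1$, $U_1=t$ and $U_{k+1}=tU_k-U_{k-1}$. These Chebyshev polynomials form an orthonormal basis of $L^2(\mathrm{sc})$. We use two standard facts \cite{AGZ,VDN}.
\begin{itemize}
\item \emph{Semicircle law.} For admissible $h$, we have $\frac1m\E\tr h(W)\to\int h\,d\mathrm{sc}$.
\item \emph{Asymptotic freeness.} Let $W_0,W_1,W_2$ be independent GOE matrices. For noncommutative real polynomials $P,Q$,
\[
\big(P(W_0,W_1,W_2),Q(W_0,W_1,W_2)\big)\to\ip{P(s_0,s_1,s_2)\Omega}{Q(s_0,s_1,s_2)\Omega}.
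\]
Here $\Omega$ is the vacuum vector of the full Fock space over $\R^3$. The operator $s_i$ is the sum of $v\mapsto e_i\otimes v$ and its adjoint, for an orthonormal basis $e_0,e_1,e_2$.
\end{itemize}

\begin{lemma}\label{lem:cheb}
Let $g_m$ be as in Theorem~\ref{thm:spectral}, with $\|\nabla g_m(W)\|$ bounded. Then $(\nabla g_m(W),U_k(W))\to0$ for every fixed $k\ge2$.
\end{lemma}

\begin{proof}
Write $W=(\omega+x)/\sqrt2$ with independent GOE matrices $\omega,x$. They are standard Gaussian for the inner product $\frac m2\tr(XY)$. The function $\tilde g(\omega,x)=g_m((\omega+x)/\sqrt2)$ has a convex circuit of the same size, in dimension $d=m(m+1)$. For this inner product, $\|\nabla\tilde g\|_2^2=2\|\nabla g_m(W)\|^2$.

Let $\chi_0(t)=U_{k-1}(\max\{-3,\min\{3,t\}\})$ and $b_m=\frac1m\E\tr\chi_0(\omega)$. Since $k\ge2$, we have $b_m\to0$. Put $\chi=a(\chi_0-b_m)$, where $a>0$ depends only on $k$ and is so small that $|\chi|\le1$ and $\chi$ is $\frac12$-Lipschitz. Define a self-adjoint operator on $\Sym_m$ by
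\[
A(\omega)X=\tfrac12\big(\chi(\omega)X+X\chi(\omega)\big).
\]

We check that $A$ is $m$-diffuse. Its norm is at most one. Its Rayleigh quotient at a matrix $V$ with $\tr V^2=1$ is $\tr(\chi(\omega)V^2)$. This has mean zero, because orthogonal invariance gives $\E\chi(\omega)=0$. A scalar Lipschitz function acts on $\Sym_m$ with the same Lipschitz constant in the Frobenius norm, and $\|V^2\|_F\le1$. The quotient is therefore $(2m)^{-1/2}$-Lipschitz in $\omega$ for our inner product. Gaussian concentration gives the required tail bound $2e^{-mu^2}$.

The derivative of $\tilde g$ in direction $(0,A(\omega)x)$ is $2^{-1/2}\tr(\nabla g_m(W)\chi(\omega)x)$. By Theorem~\ref{thm:general} with $n=m$, its expectation is $o(m)$. The semicircle law and H\"older's inequality give $\|(\chi(\omega)-aU_{k-1}(\omega))x\|\to0$. Hence
\begin{equation}\label{eq:mixed}
(\nabla g_m(W),\,U_{k-1}(\omega)x)\to0.
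\end{equation}

Put $W_0=W$ and $W_1=(\omega-x)/\sqrt2$, which are independent. Consider the polynomial
\[
R(W_0,W_1)=U_{k-1}(\omega)x-2^{-k/2}U_k(W_0).
\]
The vectors $e_\pm=(e_0\pm e_1)/\sqrt2$ are orthonormal. The recursion for $U_k$ therefore gives
\[
R(s_0,s_1)\Omega=e_+^{\otimes(k-1)}\otimes e_--2^{-k/2}e_0^{\otimes k}.
\]
Every basis tensor occurring in this vector contains $e_1$, so it is orthogonal to $R(s_0,s_2)\Omega$. By asymptotic freeness,
\[
\big\|\E[R(W_0,W_1)\mid W_0]\big\|^2=\big(R(W_0,W_1),R(W_0,W_2)\big)\to0.
\]
As $\nabla g_m(W)$ depends only on $W_0$, we get $(\nabla g_m(W),R(W_0,W_1))\to0$. Together with \eqref{eq:mixed}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
It suffices to consider a subsequence along which $\|\psi(W)-\nabla g_m(W)\|$ has a finite limit $\ell$. Then $\|\nabla g_m(W)\|$ is bounded. Expand $\psi=\sum_kc_kU_k$ in $L^2(\mathrm{sc})$, so that $e(\psi)=\sum_{k\ge2}c_k^2$. Fix $K$, and put $h=\sum_{k=2}^Kc_kU_k$ and $E_K=\sum_{k=2}^Kc_k^2$. Lemma~\ref{lem:cheb} and the semicircle law give
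\[
(\psi(W)-\nabla g_m(W),\,h(W))\to E_K,\qquad\|h(W)\|^2\to E_K.
\]
Cauchy--Schwarz yields $\ell^2\ge E_K$. Now let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ot}]
We have $\nabla f(W)=\psi(W)$ with $\psi(t)=t+\beta(\cos t-c)$. The eigenvalues of the Hessian of $f$ at $W$ are the divided differences of $\psi$ at pairs of eigenvalues of $W$ \cite{Bha}. They lie in $[1-\beta,1+\beta]$. So $f$ is convex, and its gradient is an optimal transport map \cite{Bre}.

The function $\cos t-c$ is orthogonal to $1$ and $t$ in $L^2(\mathrm{sc})$. Thus $e(\psi)=\lim\|W-\nabla f(W)\|^2>0$, and Theorem~\ref{thm:spectral} gives the claim.
\end{proof}

It remains to show that these lower bounds are caused by the convexity constraint.

\begin{proposition}\label{prop:upper}
Fix an admissible $\psi$ and $\eta>0$. For large $m$, there is a ReLU network $h_m$ with one hidden layer of width $m^{O(1)}$ such that $\frac1m\E\|\nabla h_m(W)-\psi(W)\|_F^2\le\eta$. The exponent depends on $\psi$ and $\eta$.
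\end{proposition}

\begin{proof}
Choose a polynomial $p$ with $\int(\psi-p')^2\,d\mathrm{sc}<\eta/4$. The function $\tr p(W)$ is a sum of $m^{O(1)}$ monomials in the entries of $W$, with bounded degrees and coefficients. By polarization, it is a linear combination, with bounded coefficients, of $m^{O(1)}$ powers $\ell(W)^j$. Here $j\le\deg p$, and each $\ell$ is a signed sum of at most $\deg p$ entries.

Replace each function $t^j$ by its piecewise linear interpolant on $[-m,m]$ with mesh $m^{-b}$, extended linearly. The result $h_m$ is a ReLU network with one hidden layer of polynomial width. For a sufficiently large constant $b$, the Gaussian tails of the forms $\ell(W)$ give $\|\nabla h_m(W)-p'(W)\|\to0$. The semicircle law completes the proof.
\end{proof}

\end{document}
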